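# A short proof that solvable subgroups of Out(Fₙ) are virtually abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bestvina, Feighn and Handel proved that every solvable subgroup of $\mathrm{Out}(F_n)$ has a finitely generated free abelian subgroup of index at most $3^{5n^2}$. We give a short proof that uses no relative train tracks, no laminations and no structure theory of polynomially growing automorphisms. Apart from textbook facts, the only input is the Culler–Vogtmann bound on the rank of a free abelian subgroup. A further short argument recovers the sharper index bound $3^{n^2}$ of Handel and Mosher.

## 1. Introduction

**Theorem A** (Bestvina–Feighn–Handel [BFH04]). *Every solvable subgroup of $\mathrm{Out}(F_n)$ has a subgroup of index at most $3^{5n^2}$ that is finitely generated and free abelian.*

The case $n\le1$ is trivial. Throughout, $n\ge2$ and
$$F=F_n,\qquad N=3n-3,\qquad \Gamma=\ker\big(\mathrm{Out}(F)\to \mathrm{GL}_n(\mathbb Z/3)\big).$$

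### Previous results

Bass and Lubotzky [BL94] showed that solvable subgroups are virtually polycyclic. The original proof of Theorem A rests on the theory of attracting laminations [BFH00] and on the Kolchin theorem [BFH05].

The simplest earlier proof that we know is due to Alibegović [A]. She shows that translation lengths of infinite-order elements are bounded away from zero. The qualitative part of Theorem A then follows by the methods of Gersten–Short [GS] and Conner [C]. Her paper is short, but it quotes two substantial theories:

- the growth dichotomy provided by relative train tracks [BH];
- the improved relative train tracks of [BFH00] for unipotent polynomially growing automorphisms, including the splitting of iterated paths into edges and exceptional paths.

Handel and Mosher [HM] later lowered the index to less than $3^{n^2}$, using [BFH04] and still finer train track theory.

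### What is new

We keep Alibegović's strategy, including her idea (which she credits to a suggestion of Brinkmann) of measuring the powers that occur in a word. The new point is that neither of the two theories is needed.

We combine length and powers into one complexity $\chi$, and prove by induction on the rank that **every** nontrivial element of $\Gamma$ makes $\chi$ grow at least linearly. This property passes from an invariant free factor to the whole group. So, apart from exponential growth, the only case to examine is an automorphism that preserves a one-edge free splitting and is inner on its vertex groups. Its iterates can be written down explicitly. The argument also gives an explicit constant.

Let $|\phi|$ denote word length in the Nielsen generators of §2, and let $\tau(\phi)=\lim_k|\phi^k|/k$.

**Theorem B.** *Every $\phi\in\Gamma\setminus\{1\}$ satisfies $\tau(\phi)\ge 1/(3n-3)$.*

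The induction needs one dynamical fact, Proposition 3. It is a form of the basic train track argument of [BH, §1]; see also [CT]. Its qualitative version is stated by Mutanguha [M, Theorem 2.2], who applies it inductively to study growth. We prove it in full, replacing the usual sequence of folds by a single fold.

Sections 2–5 prove Theorem A. Section 6, which is not needed for Theorem A, gives a new short proof of the Handel–Mosher bound.

### Tools

We use basic facts about free groups and the following results.

1. **Bass–Serre** [S]. Suppose $F$ acts on a tree $T$ without inversions and with trivial edge stabilizers, and put $Q=T/F$. Then $F$ is the free product of $\pi_1Q$ and suitable vertex stabilizers, one for each vertex of $Q$.

2. **Perron–Frobenius** [Se]. Let $M\neq0$ be a nonnegative square matrix with spectral radius $\rho(M)$.
   - If $u$ is a positive vector and $uM\le ru$, then $\rho(M)\le r$. A positive eigenvector has eigenvalue $\rho(M)$.
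   - A principal submatrix has spectral radius at most $\rho(M)$.
   - If $M$ is irreducible, then it has positive left and right eigenvectors, and its proper principal submatrices have strictly smaller spectral radius.

3. **Minkowski.** A finite subgroup of $\mathrm{GL}_r(\mathbb Z)$ injects into $\mathrm{GL}_r(\mathbb Z/3)$. (This is also a special case of Lemma 7 below.)

4. **Culler–Vogtmann** [CV]. The virtual cohomological dimension of $\mathrm{Out}(F)$ is $2n-3$. In particular, $\mathbb Z^r\le\mathrm{Out}(F)$ implies $r\le 2n-3$. The original proof of Theorem A uses this too.

## 2. The complexity of a conjugacy class

Fix a basis of $F$. A *letter* is a basis element or its inverse. For letters $a,b$ with $b\ne a^{\pm1}$, let $\theta_{a,b}$ be the automorphism that sends $a$ to $ab$ and fixes the letters other than $a^{\pm1}$. By Nielsen's theorem [LS, §I.4], these automorphisms and the signed permutations of the basis generate $\mathrm{Aut}(F)$. We call them the *Nielsen generators*. They are closed under inversion.

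For $g\ne1$, let $\|g\|$ be the length of its cyclically reduced cyclic word. Let $P(g)$ be the largest $p$ such that this cyclic word contains a *$p$-th power*, meaning $p$ consecutive copies of a nonempty word. Put
$$\chi(g)=\max\{\log_2\|g\|,\ P(g)\}.$$
This depends only on the conjugacy class of $g$.

**Lemma 1.** *For all $\phi\in\mathrm{Out}(F)$ and $g\neq 1$, we have $|\chi(\phi g)-\chi(g)|\le|\phi|$.*

*Proof.* Signed permutations preserve $\chi$. Let $\theta=\theta_{a,b}$. Since $\theta^{-1}=\theta_{a,b^{-1}}$, it suffices to show that $\|\theta g\|\le2\|g\|$, which is clear, and that $P(\theta g)\ge P(g)-1$.

Powers of $b$ are fixed by $\theta$. Any other cyclic word has the form
$$x_1b^{m_1}x_2b^{m_2}\cdots x_rb^{m_r},$$
with letters $x_i\ne b^{\pm1}$, integers $m_i$, and indices mod $r$. Applying $\theta$ only changes the exponents: it adds $1$ to $m_i$ if $x_i=a$, and subtracts $1$ if $x_{i+1}=a^{-1}$. When $x_{i+1}=x_i^{-1}$, the net change is zero. So the new word is again cyclically reduced.

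Suppose the old word contains $w^p$ with $p\geq2$. If $w$ is a power of $b$, then some $|m_i|\ge p$, and this drops by at most $1$. Otherwise $w^p$ contains $z^{p-1}x$, where $z$ is a cyclic rotation of $w$ beginning with a letter $x\ne b^{\pm1}$. Each of these $p-1$ copies of $z$ is followed by $x$, so all of them are rewritten as the same nonempty word. ∎

In particular, changing the basis changes $\chi$ by a bounded amount.

**Lemma 2.** *Let $u,a,v\in F$ satisfy $uav\ne a$. There is an integer $C$ such that, for all $k>C$, the reduced word for $u^kav^k$ contains a $(k-C)$-th power.*

*Proof.* Put $w=ava^{-1}$. Then $uw\ne1$ and $u^kav^k=u^kw^ka$. For any $z\ne1$, the reduced word for $z^k$ has the form $cz_0^kc^{-1}$, with $c$ and $z_0\neq 1$ independent of $k$.

If $u$ and $w$ commute, apply this to $u^kw^k=(uw)^k$. If they do not, apply it to $u^k$, and note that the cancellation between $u^k$ and $w^k$ is bounded. Indeed, otherwise $u$ and $w$ would fix a common end of the Cayley tree, and the stabilizer of an end is cyclic. In both cases, multiplying by $a$ cancels only boundedly many further letters. ∎

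## 3. Exponential growth or an invariant splitting

A *splitting* is a simplicial tree $T$ with an action of $F$ that has finitely many edge orbits and no global fixed point, and in which no nontrivial element maps an edge to itself. It is *minimal* if it has no proper invariant subtree. A minimal splitting has no leaves.

For $\Phi\in\mathrm{Aut}(F)$, a map $f:T\to T$ is *$\Phi$-equivariant* if $f(gx)=\Phi(g)f(x)$ for all $g$ and $x$.

**Proposition 3.** *For every $\Phi\in\mathrm{Aut}(F)$, at least one of the following holds.*

*(a) There are $g\ne1$ and $c>0$ with $\|\Phi^kg\|\ge c\,2^{k/N}$ for all $k\ge0$.*

*(b) Some minimal splitting has a $\Phi$-equivariant simplicial automorphism.*

*Proof.* A *model* is a splitting $T$ together with a continuous $\Phi$-equivariant map $f:T\to T$ that sends vertices to vertices and edges along edge paths. These paths may be constant or may backtrack. The Cayley tree carries a model.

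Let $e_1,\dots,e_E$ represent the edge orbits, and let $M_{ij}$ count the crossings of $f(e_i)$ over edges in the orbit of $e_j$. Then $M\ne0$, since the value of a constant $f$ would be a global fixed point. Put $\rho=\rho(M)$.

**Step 1: some model minimizes $\rho$.** Each of the following moves decreases $E$ without increasing $\rho$.

(i) If $T$ has a proper invariant subtree, restrict $f$ to it and compose with the nearest-point retraction onto it. The new matrix is a proper principal submatrix of $M$.

(ii) Suppose $T$ is minimal and $M$ is reducible. Then there is a proper nonempty set of edge orbits whose images cross only edges of that set. Collapse all these edges. The map $f$ descends, and its new matrix is a principal submatrix of $M$. No global fixed point appears, because its preimage would be a proper invariant subtree.

(iii) Suppose $M$ is irreducible and a vertex $v$ has valence two. Its stabilizer acts freely on its two edges and is torsion-free, so it is trivial. The two edges lie in different orbits: otherwise $T/F$ would be a circle with trivial vertex group, and $n=1$.

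Take $u>0$ with $uM=\rho u$, and call the two edges $e_1,e_2$, where $u_1\le u_2$. Erase the orbit of $v$ from the vertex set, so that $e_1e_2$ becomes one edge. Follow $f$ by the equivariant map that collapses $e_2$ and stretches $e_1$ over $e_1e_2$. The new matrix $M'$ is obtained by adding row 2 to row 1 and then deleting row 2 and column 2. Let $u'$ be $u$ with $u_2$ deleted. Since $u_1\le u_2$, we have $u'M'\le\rho u'$, so $\rho(M')\le\rho$.

Repeating these moves leads to a *reduced* model: $T$ is minimal, $M$ is irreducible, and all valences are at least three.

In a reduced model, suppose $Q=T/F$ has $z$ vertices with trivial group and $s$ with nontrivial group. Then $3z\le2E$, and Bass–Serre theory gives
$$n\ \ge\ \operatorname{rank}\pi_1Q+s\ =\ E-z+1\ \ge\ E/3+1.$$
So $E\le N$. There are only finitely many monic integer polynomials of degree at most $N$ with all roots in a given disc. Hence reduced models realize only finitely many values of $\rho$ below any bound.

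We may therefore fix a reduced model $(T,f)$ that minimizes $\rho$ among **all** models.

**Step 2: the gap.** By irreducibility, every row and column of $M$ is nonzero. If all row sums are $1$, then $M$ is a permutation matrix. As $F$ acts freely on edges, $f$ then permutes the edges of $T$. So it is an automorphism of the tree, and (b) holds.

Otherwise some row sum is at least $2$. In the directed graph of $M$, every index leads to that row in at most $E-1$ steps. So all row sums of $M^E$ are at least $2$, and
$$\rho\ge2^{1/E}\ge2^{1/N}.$$
We assume this from now on and prove (a).

Use a positive right eigenvector of $M$ to assign lengths to the edges, and parametrize $f$ at constant speed on each edge. Then $f$ multiplies the length of every path by $\rho$. (We never tighten paths.)

Let $V_m$ be the preimage of the vertex set under $f^m$, and let $T_m$ be $T$ subdivided at $V_m$. The sets $V_m$ increase with $m$, are $F$-invariant, and satisfy $f(V_m)\subset V_m$. The map $f^m$ stretches each edge of $T_m$ by the factor $\rho^m$ onto an edge of $T$. In particular, $\bigcup_m V_m$ is dense.

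**Step 3: every $f^k$ is injective on every edge of $T$.** Suppose not. A locally injective path in a tree is injective, so some $f^k$ backtracks at a point $x\in V_k$ in the interior of an edge of $T$. We fold at $x$ to create a leaf.

Choose $r>0$ less than half the length of every edge of $T_k$. The closed $r$-balls about the points of $V_k$ are disjoint stars. Let $\alpha,\beta:[0,\delta]\to T$ be the two unit-speed arcs leaving $x$. By density, we can choose a small $\delta>0$ such that
$$f^k\alpha=f^k\beta,\qquad \rho^k\delta<r,\qquad \alpha(\delta)\in V_m\ \text{ for some } m\ge k.$$
Let $T'$ be the quotient of $T$ by the identifications
$$g\,f^j\alpha(t)\sim g\,f^j\beta(t)\qquad(g\in F,\ \ 0\le j<k,\ \ 0\le t\le\delta).$$
We check three facts.

*$T'$ is a splitting.* The paths $gf^j\alpha$ and $gf^j\beta$ are injective, because $f^k\alpha=f^k\beta$ is. They start at the same point of $V_k$ and have length $\rho^j\delta<r$. So each identification glues together proper initial segments of legs of a single star, isometrically, and only finitely many lengths occur. This turns each star into a tree with the same tips. Hence $T'$ is a tree.

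Two glued arcs have the same composite with $f^m$, and their endpoints lie in $V_m$. So the gluing matches whole edges of $T_m$, and $T'$ inherits a simplicial structure and edge lengths from $T_m$. Moreover, $f^m$ induces a $\Phi^m$-equivariant map $T'\to T$ taking edges to edges. Therefore $T'$, like $T$, has no global fixed point and no edge preserved by a nontrivial element.

*$f$ induces a model on $T'$ with spectral radius $\rho$.* The map $f$ carries the identifications with index $j$ to those with index $j+1$, and $f^k\alpha=f^k\beta$. So $f$ descends to $T'$. It still multiplies lengths by $\rho$, so the edge lengths form a positive eigenvector with eigenvalue $\rho$.

*The matrix of this model is irreducible.* If $e$ is an edge of $T_m$, then $f^m(e)$ is an edge of $T$. As $M$ is irreducible, the $F$-translates of the forward images of $e$ cover $T$. The same then holds in the quotient $T'$.

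The two directions at $x$ have been glued together, so the image of $x$ is a leaf. Thus $T'$ is not minimal. Move (i) now passes to a proper principal submatrix of an irreducible matrix, and so strictly decreases $\rho$. This contradicts the choice of $(T,f)$.

**Step 4: growth.** Fix an edge $e$. For large $k$, the geodesic $f^k(e)$ has more than $2E$ edges. It therefore crosses some oriented edge $d$ and later a translate $gd$. Let $\sigma$ be its subpath from $d$ to $gd$, including both.

The last edge of $g^i\sigma$ is the first edge of $g^{i+1}\sigma$. So these paths form a line $L$, which $g$ translates by some $\lambda>0$. By Step 3, every $f^j$ is injective on $\sigma$ and on its translates. Hence $f^j$ is locally injective, and so injective, on $L$. Thus $\Phi^j(g)$ translates the line $f^j(L)$ by $\rho^j\lambda$.

It follows that every conjugate of $\Phi^j(g)$ moves every point of $T$ by at least $\rho^j\lambda$. On the other hand, there is a constant $K$ such that a word of length $\ell$ moves a chosen base point by at most $K\ell$. So $K\|\Phi^jg\|\ge\rho^j\lambda$, which gives (a). ∎

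## 4. Proof of Theorem B

**Lemma 4.** *Suppose $\Phi$ represents an element of $\Gamma$ and satisfies Proposition 3(b). After composing $\Phi$ with an inner automorphism, one of the following holds.*

*(I) $F=A*B$, where $A$ and $B$ are nontrivial, $\Phi(A)=A$ and $\Phi(B)=B$.*

*(II) $F=A*\langle t\rangle$, where $t\neq1$, $\Phi(A)=A$ and $\Phi(t)\in tA$.*

*Proof.* Let $f:T\to T$ be the given automorphism, and $\bar f$ the induced automorphism of the finite graph $Q=T/F$. Let $q=\operatorname{rank}\pi_1Q$, and let $s$ be the number of vertices of $Q$ with nontrivial group. Then $q+s\ge2$, since $F$ is neither cyclic nor a vertex stabilizer.

The $s$ nontrivial vertex groups have distinct images in $H_1(F;\mathbb Z/3)$, so $\bar f$ fixes each of these $s$ vertices. The group $H_1(Q;\mathbb Z)$ is an equivariant quotient of $H_1(F;\mathbb Z)$. So $\bar f$ acts on it trivially mod $3$ and with finite order, hence trivially by Minkowski's lemma. The Hopf trace formula for cellular chains gives
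$$\operatorname{tr}(\bar f\mid C_1)=\operatorname{tr}(\bar f\mid C_0)-1+q\ \ge\ s-1+q\ >\ 0.$$
So $\bar f$ fixes an oriented edge. That is, $f(e)=ge$ for some oriented edge $e$ of $T$ and some $g\in F$. Replace $f$ by $g^{-1}f$ and $\Phi$ by $g^{-1}\Phi(\cdot)g$, so that $f(e)=e$.

Collapse all edges outside the orbit of $e$. By minimality the result is a splitting, and $f$ descends to it. The stabilizers $A,B$ of the endpoints of $e$ are preserved by $\Phi$. If the endpoints lie in different orbits, we have (I). If they are $v$ and $tv$, then $F=A*\langle t\rangle$ and $\Phi(t)v=f(tv)=tv$, so we have (II). ∎

**Proposition 5.** *For every $\phi\in\Gamma\setminus\{1\}$ there are $g\ne1$ and a constant $C$ such that*
$$\chi(\phi^kg)\ge k/N-C\qquad\text{for all }k\ge0.$$

*Proof.* By Lemma 1, the statement does not depend on the basis. We use induction on $n$. In case (a) of Proposition 3 we are done. Otherwise choose a representative $\Phi$ as in Lemma 4, and a basis adapted to its free product decomposition.

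The mod $3$ homology of a free factor injects into that of $F$, so $\Phi|_A$ acts trivially on $H_1(A;\mathbb Z/3)$. If $\Phi|_A$ is not inner, then $2\le\operatorname{rank}A<n$, and induction provides the required $g$ inside $A$. The same applies to $B$. So assume that these restrictions are inner.

*Case (I).* Here $\Phi$ is conjugation by some $u\in A$ on $A$, and by some $w\in B$ on $B$. Since $\Phi\ne\mathrm{id}$, we may assume by symmetry that $uau^{-1}\ne a$ for some $a\in A$. Take $b\in B\setminus\{1\}$. Then
$$\Phi^k(ab)=(u^kau^{-k})\,(w^kbw^{-k}).$$
There is no cancellation between the two factors, even cyclically. Lemma 2 gives $P(\Phi^k(ab))\ge k-C$.

*Case (II).* After composing with conjugation by an element of $A$, we have $\Phi|_A=\mathrm{id}$ and $\Phi(t)=vtu$ with $u,v\in A$. If $uav=a$ for all $a\in A$, then $u=v^{-1}$ and $v$ centralizes $A$. Then $\Phi$ is conjugation by $v$, contrary to $\phi\ne1$. So choose $a\in A$ with $uav\ne a$. Then
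$$\Phi^k(ta)=v^ktu^ka\quad\text{is conjugate to}\quad t\,(u^kav^k).$$
Again there is no cancellation between the two factors, and Lemma 2 gives $P(\Phi^k(ta))\ge k-C$. ∎

By Lemma 1 and Proposition 5,
$$|\phi^k|\ \ge\ \chi(\phi^kg)-\chi(g)\ \ge\ k/N-C-\chi(g).$$
Dividing by $k$ and letting $k\to\infty$ proves Theorem B. ∎

## 5. Proof of Theorem A

This part follows the ideas of [GS] and [C]. Three properties of $\tau$ are immediate from its definition:

- it is invariant under conjugation;
- $\tau(x^m)=|m|\,\tau(x)$;
- $\tau(xy)\le\tau(x)+\tau(y)$ whenever $x$ and $y$ commute.

In particular, Theorem B shows that $\Gamma$ is torsion-free.

**Lemma 6.** *Let $A\le\Gamma$ be abelian. Then $A\cong\mathbb Z^r$ with $r\le2n-3$, and the normalizer of $A$ acts on $A$ through a finite group of order at most $3^{r^2}$.*

*Proof.* Write $A$ additively. It is torsion-free, and by [CV] it has a maximal independent subset $a_1,\dots,a_r$ with $r\le2n-3$.

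We claim that each ball $\{a\in A:\tau(a)\le R\}$ is finite. Choose an integer $m>2NR$. Any $m^r+1$ elements of the ball generate a free abelian group of rank at most $r$, so two of them differ by $mc$ for some $c\in A$. Then $\tau(c)\le2R/m<1/N$, so $c=0$ by Theorem B. Thus the ball has at most $m^r$ elements.

Each $a\in A$ satisfies a relation $qa=\sum q_ia_i$ with $q\ge1$. After changing $a$ by an element of $\langle a_1,\dots,a_r\rangle$, we have $0\le q_i<q$, and then $\tau(a)\le\sum\tau(a_i)$. So $\langle a_1,\dots,a_r\rangle$ has finite index in $A$, and $A\cong\mathbb Z^r$.

Conjugation preserves $\tau$, so each basis element of $A$ has finitely many images under the normalizer. The normalizer therefore acts through a finite subgroup of $\mathrm{GL}_r(\mathbb Z)$, and this subgroup injects into $\mathrm{GL}_r(\mathbb Z/3)$. ∎

Now let $H\le\mathrm{Out}(F)$ be solvable, and put $S=H\cap\Gamma$. Then $[H:S]\le3^{n^2}$. By Zorn's lemma, $S$ has a maximal abelian normal subgroup $A$. We claim that $A$ equals its centralizer $C_S(A)$.

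If not, let $B/A$ be the last nontrivial term of the derived series of $C_S(A)/A$. Then $B$ is normal in $S$, the quotient $B/A$ is abelian, and $A$ is central in $B$. For $x,y\in B$, the commutator $z=xyx^{-1}y^{-1}$ is central in $B$, so $x^kyx^{-k}=z^ky$. Hence
$$k\,\tau(z)=\tau(z^ky\cdot y^{-1})\le\tau(z^ky)+\tau(y)=2\tau(y)\qquad\text{for all }k\geq1.$$
So $\tau(z)=0$, and $z=1$ by Theorem B. Thus $B$ is abelian, contradicting the maximality of $A$.

Therefore $S/A$ acts faithfully on $A$. By Lemma 6, $A$ is finitely generated and free abelian, and
$$[H:A]\ \le\ 3^{n^2}\cdot3^{(2n-3)^2}\ \le\ 3^{5n^2}.$$
This proves Theorem A. ∎

## 6. Complement: the index is less than $3^{n^2}$

We now show that in fact $S=A$, by applying Minkowski's argument to trace functions. The idea of using congruence arguments on representation schemes goes back to Bass and Lubotzky [BL83].

**Lemma 7.** *Let $L$ be a torsion-free abelian group with $\bigcap_j3^jL=0$, and let $U=1+3D$ with $D\in\mathrm{End}(L)$. If $U^mx=x$ for some $m\ge1$, then $Ux=x$.*

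*Proof.* Powers of $U$ have the same form as $U$, so we may assume that $m$ is prime. The operator $1+U+\dots+U^{m-1}$ kills $(U-1)x$. It has the form $m+3D'$ if $m\ne3$, and equals $3(1+3D+3D^2)$ if $m=3$.

It remains to note that $q+3D'$ is injective whenever $3\nmid q$. Indeed, if an element of its kernel lies in $3^jL$, then it lies in $3^{j+1}L$. ∎

**Proposition 8.** *Let $\phi,\psi\in\Gamma$. If $\phi^m$ commutes with $\psi$ for some $m\ge1$, then $\phi$ commutes with $\psi$.*

*Proof.* Fix $d\ge1$, and let $X_1,\dots,X_n$ be $d\times d$ matrices of independent indeterminates. Let $R$ be the ring of integer polynomials in their entries, with the elements $\det(1+3X_i)$ inverted. These determinants are $1$ mod $3$, so $\bigcap_j3^jR=0$.

Define $\pi:F\to\mathrm{GL}_d(R)$ on the basis by $\pi(x_i)=1+3X_i$. If $\varepsilon_i(g)$ is the exponent sum of $x_i$ in $g$, then
$$\pi(g)\equiv1+3\sum_i\varepsilon_i(g)X_i\pmod 9.$$
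So if $\Phi$ represents an element of $\Gamma$, then $\pi(\Phi x_i)=1+3Y_i$ with $Y_i\equiv X_i\pmod3$. The substitutions $X_i\mapsto Y_i$ define an action of the group of all such $\Phi$ on the ring $R$. This action is trivial mod $3$, and $\Phi$ carries $\pi(g)$ to $\pi(\Phi g)$.

Let $L\subset R$ be the subring fixed by all inner automorphisms. Then $\Gamma$ acts on $L$, and acts trivially mod $3L$ because $L\cap3R=3L$. Hence conjugation by $\phi$ is trivial mod $3$ on the group $\mathrm{End}(L)$ of additive endomorphisms. Lemma 7, applied to $\mathrm{End}(L)$, shows that $\phi$ and $\psi$ commute on $L$.

Their commutator $\kappa\in\Gamma$ therefore fixes $\operatorname{tr}\pi(g)\in L$ for every $g\in F$. Every $d$-dimensional complex representation of $F$ is a specialization of $\pi$, and $d$ was arbitrary. Since the characters of a finite group separate its conjugacy classes, $g$ and $\kappa g$ are conjugate in every finite quotient of $F$.

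Elements of a free group that are conjugate in every finite quotient are conjugate [LS, §I.4]. So $\kappa$ fixes every conjugacy class, and $\kappa=1$ by Proposition 5. ∎

In the proof of Theorem A, every element of $S$ has a positive power in $A$. By Proposition 8 it centralizes $A$, so $S=C_S(A)=A$. This recovers the following result of [BFH04] and [HM].

**Corollary 9.** *Every solvable subgroup of $\Gamma$ is free abelian of rank at most $2n-3$. Hence Theorem A holds with index at most $|\mathrm{GL}_n(\mathbb Z/3)|<3^{n^2}$.*

Proposition 8 also recovers Guerch's theorem [G] that roots in $\Gamma$ are unique. If $\phi^m=\psi^m$, then $\phi$ and $\psi$ commute, so $(\phi\psi^{-1})^m=1$ and $\phi=\psi$.
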